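\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\St{{\rm St}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title[Resolving systems for strong factorization]{Resolving systems of bounded size for the strong factorization of toroidal birational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $n-2$ pairs of sequences of global blow ups are enough to strongly factor a toric or toroidal birational map of nonsingular varieties of dimension $n\ge 3$ along all valuations. We also show that a bound which grows less than linearly with $n$ would imply Oda's strong factorization conjecture for complete toric varieties in every dimension.
\end{abstract}

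\maketitle

A theorem which holds along every valuation, or along every \'etoile, becomes a theorem about a whole space by compactness: finitely many sequences of blow ups account for all valuations. Cutkosky \cite{CR} passes in this way from local monomialization \cite{CA} to rectilinearization. Compactness does not say how many sequences are needed, and the global problems of the subject ask that there be only one. In this paper we bound the number of sequences for the problem which is left once a birational map has been made monomial, that of factoring it by blow ups.

We work over an algebraically closed field of any characteristic. By a toroidal birational map $\phi:Y\dashrightarrow X$ we mean one of the following:
\begin{enumerate}
\item[1)] an equivariant birational map of complete nonsingular toric varieties, which is the identity on the torus;
\item[2)] the proper birational morphism given by a nonsingular subdivision of the cone complex of a nonsingular variety $X$ with a simple normal crossings divisor (Chapter II of \cite{KKMS}).
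\end{enumerate}

\begin{Definition} A partial factorization of $\phi$ is a pair of morphisms $X_1\rightarrow X$ and $Y_1\rightarrow Y$, each of which is a finite product of blow ups of closures of strata. A valuation of the function field with a center on $X$ is factored by this pair if its centers on $X_1$ and $Y_1$ have the same local ring. A finite set of partial factorizations is a resolving system if every such valuation is factored by one of them.
\end{Definition}

All of these blow ups are global and have nonsingular centers. The term resolving system is borrowed from Zariski \cite{Z}. A resolving system with one member is a strong factorization, since then $X_1=Y_1$. The existence of strong factorizations was asked by Hironaka \cite{H}, and was conjectured for toric varieties by Oda \cite{O}.

Factorization with blow ups and blow downs in any order is proven for toric varieties by Morelli \cite{M} and W{\l}odarczyk \cite{W1}, and in general in characteristic zero in \cite{AKMW} and \cite{W2}. Strong factorization along a single valuation follows in characteristic zero from local monomialization \cite{Ast} and the theorems of Christensen \cite{Ch} and Karu \cite{K} on monomial maps (see also \cite{CS}). Da Silva and Karu \cite{DK} study a conjectural algorithm for Oda's problem, and Adiprasito and Pak \cite{AP} solve it when weighted blow ups are allowed. The conjecture is classical in dimension two, and was recently proven in dimension three.

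\begin{Theorem}\label{TheoremTZ}(Tschinkel and Zhang, Theorem 2 \cite{TZ}) Two nonsingular fans in $\ZZ^3$ with the same support have a common subdivision which is obtained from each of them by a finite sequence of blow ups.
\end{Theorem}

In dimension four and higher we know of no earlier bound on the size of a resolving system which does not depend on the map. We now state our main theorem.

\begin{Theorem}\label{TheoremMain} Suppose that $\phi:Y\dashrightarrow X$ is a toroidal birational map of nonsingular varieties of dimension $n\ge 3$, and that $m$ is a positive integer. Then there exist $m$ partial factorizations of $\phi$ such that every valuation with a center on $X$ is factored by all but at most $n-3$ of them. In particular, $\phi$ has a resolving system with at most $n-2$ members.
\end{Theorem}

Thus two partial factorizations suffice for fourfolds. In any dimension, a partial factorization can be chosen at random from a finite list so that each valuation is factored with probability as close to one as we like, uniformly in the valuation.

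We do not prove Oda's conjecture in dimension $n\ge 4$. The next theorem shows that the order of growth of our bound cannot be lowered without proving it in all dimensions. Let $\rho(n)$ be the least integer such that every equivariant birational map of complete nonsingular toric varieties of dimension $n$ has a resolving system with at most $\rho(n)+1$ members.

\begin{Theorem}\label{TheoremSharp} We have $\rho(n_1+n_2)\ge \rho(n_1)+\rho(n_2)$. If Oda's conjecture fails for complete toric varieties of dimension $d$, then
$$
\lfloor n/d\rfloor\le\rho(n)\le n-3\mbox{ for all }n\ge 3.
$$
The conjecture holds for complete toric varieties of every dimension if and only if $\rho(n)/n$ tends to zero.
\end{Theorem}

The proof of Theorem \ref{TheoremMain} is by induction on $n$. A monomial valuation of rank greater than one is composed of two valuations in smaller dimension. We treat these in Theorem \ref{TheoremC} by an infinite process which uses only $n-3$ partial factorizations. The valuations which survive the process form a compact set, and have rank one and rationally independent values. Theorem \ref{TheoremB} shows that one more partial factorization takes care of any such set. By compactness, the process can then be stopped at a finite stage.

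Theorem \ref{TheoremTZ} is used only to begin the induction. We also borrow several ideas. Bounding the coordinates of a fixed vector, as in Lemma \ref{Lemma3}, is a method of \cite{K}, \cite{CS} and \cite{TZ}. Blowing up a common cone in both fans at once, and matching the cones which contain a common face, are done in \cite{TZ}. Our use of projection from a vertex is modeled on the anchors of \cite{AP}. The counting argument which covers a product of two spaces is that of Kolmogorov and Ostrand \cite{Os}.

\section{Fans and valuations}\label{SecFans}

We refer to \cite{CLS} for toric geometry. Let $N$ be a lattice of rank $n$ with dual lattice $M$. All fans are finite and nonsingular. The vertices of a cone are the primitive generators of its rays, and $\langle a_1,\ldots,a_s\rangle$ is the cone with vertices $a_1,\ldots,a_s$. An edge is a cone of dimension two, and a chamber is a cone of dimension $n$. The support of a fan $\Sigma$ is $|\Sigma|$. Two cones or fans will be called disjoint if they meet only at the origin. We identify rays with points of a unit sphere.

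The blow up of a cone $\tau\in\Sigma$ is the star subdivision at the barycenter of $\tau$, which is the sum of its vertices. When we say that we blow up $\Sigma$, we mean that we perform finitely many blow ups, and we keep the name $\Sigma$ for the result. Blow ups of a subfan are performed in $\Sigma$ with the same centers.

A fan is adapted to $\ell\in M$ if $\ell$ does not change sign on any of its cones. The following lemma is well known (De Concini and Procesi \cite{DP}).

\begin{Lemma}\label{LemmaAdapt} A fan can be adapted to $\ell$ by blowing up edges on which $\ell$ changes sign.
\end{Lemma}

\begin{proof} Among the edges $\langle a,b\rangle$ with $\ell(a)>0>\ell(b)$, blow up one for which the width $\ell(a)-\ell(b)$ is greatest. A new edge has the form $\langle a+b,c\rangle$. If $\ell(a+b)>0>\ell(c)$, then its width is less than that of the old edge $\langle a,c\rangle$. If the signs are opposite, we compare with $\langle c,b\rangle$. Thus the number of edges of greatest width decreases.
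\end{proof}

By adapting to sufficiently many forms, we can blow up a fan so that all of its cones have arbitrarily small diameter in the sphere.

A ray is generic if it lies in no rational hyperplane. A generic set is a compact set of generic rays. A generic set is totally disconnected, and its image in the quotient of $N$ by a primitive vector is a generic set. If $F\subset|\Sigma|$ is a generic set, then it meets no cone of dimension less than $n$. We write $\Sigma_F$ for the subfan consisting of the chambers which meet $F$ and their faces.

Let $Z(N)$ be the set of total orders on the group $M$. It is a closed subset of $\{+,-\}^{M\setminus 0}$, and so is compact. Every order $\nu$ is the lexicographic order defined by some vectors $x_1,\ldots,x_s\in N_{\RR}$ (\cite{R}). The ray through $x_1$ depends continuously on $\nu$, and we call it the leading ray of $\nu$.

We say that a chamber $\sigma$ contains $\nu$ if the basis of $M$ dual to its vertices is positive for $\nu$. Equivalently, $\sigma$ contains $x_1+\epsilon x_2+\cdots+\epsilon^{s-1}x_s$ for all small $\epsilon>0$. This is an open and closed condition on $\nu$. At most one chamber of a fan contains $\nu$, and whether there is one depends only on the support. Geometrically, $\nu$ is a monomial valuation, and its center is the fixed point of the chamber which contains it.

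Suppose that $L\subset N$ is a saturated sublattice of rank $d$, with $0<d<n$. Let $Z_L$ be the set of orders for which $L^{\perp}$ is a convex subgroup of $M$. Such an order is determined by the orders which it induces on $M/L^{\perp}$ and on $L^{\perp}$, so that
$$
Z_L=Z(L)\times Z(N/L).
$$
If the leading ray of $\nu$ is not generic, then $\nu\in Z_L$, where $L^{\perp}=M\cap x_1^{\perp}$.

\begin{Lemma}\label{LemmaSplit} Suppose that $\Sigma$ is adapted to a basis of $L^{\perp}$, and that a chamber $\sigma\in \Sigma$ contains $(\lambda,\mu)\in Z_L$. Then the face $\sigma\cap L_{\RR}$ is a chamber of $L$ which contains $\lambda$, and the image of $\sigma$ is a chamber of $N/L$ which contains $\mu$.
\end{Lemma}

\begin{proof} Up to sign, each member of the given basis is a nonnegative combination of the dual basis of $\sigma$. By convexity, the forms which occur in this combination belong to $L^{\perp}$. Thus $L^{\perp}$ is spanned by a part of the dual basis, and the lemma follows.
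\end{proof}

\section{Preliminaries on pairs of fans}\label{SecPairs}

We will refine a partial factorization many times, and must not lose the valuations which it already factors.

A pair $P=(\Sigma,\Sigma',\Phi)$ consists of two fans in $N$ with the same support and a common subfan $\Phi$. Let $E(P)\subset Z(N)$ be the open and closed set of orders which are contained in a chamber of $\Sigma$ that does not belong to $\Sigma'$. An admissible blow up of $P$ is either the blow up of a cone of $\Phi$ in all three fans, or the blow up of a cone which is not in $\Phi$ in one of the fans $\Sigma,\Sigma'$.

Admissible blow ups do not increase $E(P)$ if $\Phi$ initially consists of all common cones. Further, a sequence which is admissible for a subfan is also admissible for any smaller subfan. Thus, whenever we apply a result which gives admissible blow ups for arbitrary $\Phi$, we can first enlarge $\Phi$ and so assume that $E(P)$ does not increase. We will always do this.

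A pair can be adapted to a form $\ell$ by admissible blow ups. We first apply Lemma \ref{LemmaAdapt} to $\Phi$. After this $\ell$ changes sign on no edge of $\Phi$, and we apply the lemma to $\Sigma$ and $\Sigma'$ separately.

Suppose that $\tau$ is a cone of $\Sigma$, and let $L$ be the lattice spanned by its vertices. The images in $N/L$ of the cones containing $\tau$ form a fan $\Sigma/\tau$. If $\tau$ belongs to both $\Sigma$ and $\Sigma'$, then we have a pair
$$
P/\tau=(\Sigma/\tau,\Sigma'/\tau,\Phi/\tau),
$$
where $\Phi/\tau$ is the zero cone if $\tau\notin\Phi$.

\begin{Lemma}\label{LemmaLift} Suppose that $\tau$ belongs to $\Sigma$ and $\Sigma'$.
\begin{enumerate}
\item[1)] An admissible blow up of $P/\tau$ is induced by an admissible blow up of $P$ whose center properly contains $\tau$.
\item[2)] There exist admissible blow ups of $P$, which do not change $P/\tau$, after which a cone of $\Sigma$ and a cone of $\Sigma'$ are equal whenever they contain $\tau$ and have the same image in $N/L$. Of the original cones, only those which contain $\tau$ and are not common to $\Sigma$ and $\Sigma'$ are subdivided.
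\end{enumerate}
\end{Lemma}

\begin{proof} For 1), blow up the cone containing $\tau$ which lies over the given center.

For 2), consider a common vertex of $\Sigma/\tau$ and $\Sigma'/\tau$, with corresponding cones $\langle\tau,u\rangle\in\Sigma$ and $\langle\tau,u'\rangle\in\Sigma'$. Then $u-u'\in L$. If $u\ne u'$, neither cone is common, and we blow up each of them in its own fan. This replaces $u$ by a new vertex $u_1\in u+L$, which is not in $|\Phi|$. If $a$ is a vertex of $\tau$, blowing up $\langle u_1,a\rangle$ replaces $u_1$ by $u_1+a$ in the cones containing $\tau$. In this way we can add to $u_1$ any nonnegative integral combination of the vertices of $\tau$. The same is true in $\Sigma'$, so the two vertices can be made equal. We repeat this for each common vertex of $\Sigma/\tau$ and $\Sigma'/\tau$.
\end{proof}

\begin{Lemma}\label{LemmaLow} If $n\le 3$, then there exist admissible blow ups after which $E(P)=\emptyset$.
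\end{Lemma}

\begin{proof} There is nothing to prove if $n=1$. Let $\Xi\subset\Sigma$ and $\Xi'\subset\Sigma'$ be the subfans generated by the chambers which are not common. They have the same support. If $n=2$, we apply the classical two dimensional theorem (Lemma 10.4.2 \cite{CLS}) to a common nonsingular subdivision of $\Xi$ and $\Xi'$. No center is in $\Phi$.

Suppose that $n=3$. Apply 2) of Lemma \ref{LemmaLift} to each edge of $\Phi$. Now every chamber which has an edge in $\Phi$ is common. Next blow up, in both fans, each common chamber which is not in $\Phi$, and form $\Xi$ and $\Xi'$ for the resulting pair. They have no edge or chamber in $\Phi$, so the blow ups which make them equal by Theorem \ref{TheoremTZ} are admissible. A common chamber which is subdivided in this process has the form $\langle a,b,z\rangle$, where $z$ is one of the barycenters just introduced. Since $z\notin|\Xi|$, its subdivision in each fan is the cone from $z$ over the subdivision of $\langle a,b\rangle$. These subdivisions agree at the end.
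\end{proof}

\section{Factorization along a generic set}\label{SecGeneric}

In this section we show that a single partial factorization is enough along a generic set, Theorem \ref{TheoremB}. We do this by making one fan into a family of curves in a direction which is supplied by the other.

\begin{Definition} Suppose that $w\in N$ is primitive, with projection $\pi:N\rightarrow N/\ZZ w$. A fan $\Xi$ which is generated by its chambers is fibered along $w$ if each chamber has two vertices whose difference is $w$, and the images under $\pi$ of its cones form a fan. We call this fan the base of $\Xi$. A fan $\Sigma$ is fibered along $w$ near a generic set $F$ if $\Sigma_F$ is a union of pairwise disjoint subfans which are fibered along $w$.
\end{Definition}

The base is nonsingular, and $\pi$ takes vertices to vertices. Observe that two vertices of a chamber which have the same image under $\pi$ differ by $\pm w$, since their difference is primitive.

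\begin{Lemma}\label{LemmaPull} Suppose that $\Xi$ is fibered along $w$ with base $B$, and that $B_1$ is obtained by blowing up $B$. Then we can blow up $\Xi$ so that it is fibered along $w$ with base $B_1$.
\end{Lemma}

\begin{proof} We may assume that $B_1$ is the blow up of one cone $\tau$. Blow up, in any order, the cones of $\Xi$ which map isomorphically onto $\tau$. The assertion is clear in a chamber which contains at most one of them. Otherwise the chamber contains two of them,
$$
\langle a_1,a_2,\ldots,a_s\rangle\mbox{ and }\langle a_1\pm w,a_2,\ldots,a_s\rangle,
$$
listed in the order in which they are blown up, with barycenters $y$ and $y\pm w$. After the first blow up, the chambers in which $y$ replaces one of $a_2,\ldots,a_s$ have the vertices $a_1$ and $a_1\pm w$. The remaining chamber is divided by the second blow up into chambers which have the vertices $y$ and $y\pm w$. All of these chambers map onto chambers of $B_1$.
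\end{proof}

\begin{Lemma}\label{Lemma3} Suppose that $n=3$, $w\in N$ is primitive and $F\subset|\Sigma|$ is a generic set. Then we can blow up $\Sigma$ so that $\Sigma_F$ is fibered along $w$.
\end{Lemma}

\begin{proof} Identify $N/\ZZ w$ with $\ZZ^2$, and let $|\cdot|$ be the $\ell^1$ norm on $\RR^2$. By Lemma \ref{LemmaAdapt} we may assume that each chamber of $\Sigma_F$ maps into a quadrant and contains neither $w$ nor $-w$. The angle of an edge $\langle a,b\rangle$ is the angle between $\pi a$ and $\pi b$, and its index is $i(a,b)=|\det(\pi a,\pi b)|$. The indices of the three edges of a chamber are the absolute values of the coordinates of $w$ in the basis of its vertices. Let $k$ be the largest index in $\Sigma_F$.

We repeat the following step: among the edges of $\Sigma_F$ of largest angle, blow up one of largest index. Let $\langle a,b\rangle$ be this edge, and let $\langle a,b,c\rangle$ be a chamber of $\Sigma_F$. Then $\pi c$ lies between $\pi a$ and $\pi b$, and
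\begin{equation}\label{eq1}
i(a,b)\,\pi c=i(c,b)\,\pi a+i(a,c)\,\pi b,\qquad i(a+b,c)=|i(a,c)-i(c,b)|.
\end{equation}
The two halves of $\langle a,b\rangle$ have index $i(a,b)$, so $k$ does not increase. Suppose that $i(a+b,c)=k$. Then we may assume that $i(a,c)=k$ and $i(c,b)=0$. The edges $\langle a,c\rangle$ and $\langle a,b\rangle$ have the same angle, so $i(a,b)=k$ by our choice. Since $w$ is primitive, $k=1$. Thus while the largest index keeps a value $k\ge 2$, the edges of index $k$ remain in a fixed finite set of rational planes.

The largest angle tends to zero. Indeed, if $\langle a,b\rangle$ has angle at least $\epsilon$, then $|\pi a||\pi b|\le 2k/\sin\epsilon$, so that $|\pi a|+|\pi b|+|\pi c|$ is bounded by (\ref{eq1}). This sum increases when we pass from a chamber to one of its halves. Hence only finitely many steps use an edge of angle at least $\epsilon$.

Suppose that $\langle a,b,c\rangle$ is a chamber which contains $x\in F$, and that $a,b$ lie in the plane $\ell=0$, where $\ell\in M$ is a fixed primitive form. The coefficient of $c$ in $x$ is $|\ell(x)|$, so $|\ell(x)||\pi c|\le|\pi x|$. As $|\ell|$ has a positive minimum on $F$, there are finitely many possibilities for $\pi c$. As $\pi F$ is a generic set, the angle between $\pi c$ and $\pi x$ is bounded away from zero. Thus no such chamber exists after finitely many steps. It follows that we eventually have $k=1$.

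Now each chamber of $\Sigma_F$ maps onto a nonsingular cone $\langle p,q\rangle$, and by (\ref{eq1}) its third vertex maps to $p$, $q$ or $p+q$. When it is divided, each half either maps onto $\langle p,q\rangle$, or maps onto one of $\langle p,p+q\rangle$, $\langle p+q,q\rangle$ and has two vertices with the same image. Choose $\epsilon>0$ less than the angle of the image of every chamber, and continue until the first time that all angles are less than $\epsilon$. Then each chamber has two vertices with the same image. The nonsingular two dimensional cones in a quadrant form a binary tree under blowing up, and the images of our chambers are maximal among those of angle less than $\epsilon$. Hence they form a fan.
\end{proof}

Suppose that $z$ is a vertex of $\Sigma$. The star $\St(z)$ is the subfan generated by the chambers containing $z$, and the link of $z$ consists of the cones of $\St(z)$ which do not contain $z$. The link maps isomorphically onto a fan $B$ in $N/\ZZ z$. We realize a blow up of $B$ by blowing up the corresponding cone of the link.

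If $u$ is a vertex of the link, we call the blow up of $\langle z,u\rangle$ the slide of $u$. It replaces $u$ by $u+z$ in the link, and does not change $B$. From each chamber $\langle z,u,u_2,\ldots,u_{n-1}\rangle$ it cuts off the layer
$$
\langle u,u+z,u_2,\ldots,u_{n-1}\rangle,
$$
which is not affected by later slides.

\begin{Theorem}\label{TheoremA} Suppose that $n\ge 3$, $w\in N$ is primitive and $F\subset|\Sigma|$ is a generic set. Then we can blow up $\Sigma$ so that it is fibered along $w$ near $F$.
\end{Theorem}

\begin{proof} By Lemma \ref{Lemma3}, we may assume that $n\ge4$ and that the theorem holds in rank $n-1$. We first establish the following statement.

\medskip
\noindent $(*)$ Suppose that $z_1,\ldots,z_s$ are vertices of $\Sigma$, no two of which lie in a common cone, and that $F$ is the union of the sets $F_i=F\cap|\St(z_i)|$. Suppose that $z_i,w_i$ is a basis of a saturated sublattice $W_i$ of rank two. Then we can blow up $\Sigma$ so that the fans $\Sigma_{F_i}$ are pairwise disjoint, $\Sigma$ is fibered along $w_i$ near $F_i$, and each vertex of $\Sigma_{F_i}$ has primitive image in $N/W_i$.
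\medskip

We treat the stars in turn. For $z_i$ we will use only blow ups in the link and slides, and will make $\Sigma_{F_i}$ disjoint from the original link. Since two stars meet only in their links, this does not affect the fans $\Sigma_{F_l}$ with $l<i$, and it only subdivides the links of the $z_l$ with $l>i$. We may thus drop the index $i$.

Let $p:N\rightarrow N/\ZZ z$ be the projection and let $B$ be the image of the link. For $y\in|B|$, let $s(y)$ be the point of the link over $y$. Since $F$ is compact and misses the link, there exists $\delta>0$ such that each ray of $F$ is generated by a vector $s(y)+hz$, where $y$ is a unit vector and $h\ge\delta$. The lattice $W^{\perp}$ has rank $n-2\ge 2$, so its values at a point of the generic set $pF$ are dense in $\RR$. Hence every point of $pF$ has a neighborhood $V$ in the unit sphere of $|B|$ for which there exists $g\in M$ with
\begin{equation}\label{eq2}
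g(z)=1,\qquad g(w)=0,\qquad -\delta<g(s(y))<0\mbox{ for }y\in V.
\end{equation}
Since $pF$ is compact and totally disconnected, it is covered by finitely many pairwise disjoint such neighborhoods. Blow up $B$ so that each chamber of $B_{pF}$ lies in one of them, and then apply the theorem in rank $n-1$ to $B$, $pF$ and $pw$. Now $B_{pF}$ is a disjoint union of fans $B_j$, each of which is fibered along $pw$ and lies in a single $V$. Let $C_j$ be the base of $B_j$, a fan in $N/W$.

Fix $j$, with its form $g$. The following slides do not affect the chambers over the other $B_l$. By (\ref{eq2}), $g$ is a negative integer at each vertex of the link over $B_j$. Slide each of these vertices until $g$ vanishes on it. The part of $\St(z)$ over $B_j$ is now defined by $g\ge 0$. It is disjoint from the original link, and contains the part of $F$ over $B_j$.

Number the vertices of $C_j$ as $c_1,c_2,\ldots$. In one round, we slide once each vertex of the link over $B_j$ which maps to $c_1$, then each which maps to $c_2$, and so on. The slides of the first round are made from $g=0$ to $g=1$, those of the second from $g=1$ to $g=2$, and so forth. Since $F$ misses the ray of $z$, after finitely many rounds the part of $F$ over $B_j$ is covered by the layers cut off in these rounds.

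Identify $N/\ZZ w$ with $N/W\oplus\ZZ$ by means of $g$. A layer cut off in round $t+1$ by the slide of a vertex over $c_e$ maps onto the cone with the $n-1$ vertices
$$
(c_e,t),\quad (c_e,t+1),\quad (c_l,t+1)\mbox{ for }l<e,\quad (c_l,t)\mbox{ for }l>e,
$$
where $c_l$ runs over the other vertices of a chamber of $C_j$ containing $c_e$. These cones form a fan, as they are the layers obtained by performing the same rounds in the cone over $C_j$ with apex $(0,1)$. The $n$ vertices of the layer map to these $n-1$ vertices, so two of them have the same image. Thus the layers over $B_j$ which meet $F$ generate a fan which is fibered along $w$. Its vertices map to the primitive vectors $c_l$ in $N/W$. The fans obtained for different $j$ are disjoint, and $(*)$ follows.

We deduce the theorem by applying $(*)$ twice. We may assume that $\Sigma=\Sigma_F$ and that $\pm w\notin|\Sigma|$. Blow up all chambers, and let the $z_i$ be their barycenters. Let $W_i$ be the saturation of $\ZZ z_i+\ZZ w$, and complete $z_i$ to a basis $z_i,w_i$ of $W_i$. After applying $(*)$, each vertex $v$ of $\Sigma_F$ has primitive image in some $N/W_i$, and hence in $N/\ZZ w$. That is, $v,w$ is part of a basis of $N$. Now take the barycentric subdivision of $\Sigma_F$, which is a sequence of blow ups. Each chamber of this subdivision contains exactly one vertex of the previous fan. We apply $(*)$ to these vertices, with all $w_i$ equal to $w$.
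\end{proof}

\begin{Theorem}\label{TheoremB} Suppose that $n\ge2$, that $\Sigma$ and $\Sigma'$ are fans in $N$, and that $F\subset|\Sigma|\cap|\Sigma'|$ is a generic set. Then we can blow up $\Sigma$ and $\Sigma'$ so that $\Sigma_F=\Sigma'_F$.
\end{Theorem}

\begin{proof} If $n=2$, adapt both fans to the lines spanned by their rays, and apply Lemma \ref{LemmaLow} to the chambers which lie in both supports. Suppose that $n\ge 3$ and that the theorem holds in rank $n-1$.

Let $\Sigma'_0$ be the given fan $\Sigma'$. Blow up $\Sigma$ so that each chamber of $\Sigma_F$ lies in a chamber of $\Sigma'_0$. Let $\sigma_1,\ldots,\sigma_s$ be the chambers of $\Sigma_F$, with barycenters $z_i$, and let $F_i=F\cap\sigma_i$. Blow up all the $\sigma_i$, so that $|\St(z_i)|=\sigma_i$. By Lemma \ref{LemmaAdapt} and Theorem \ref{TheoremA}, we can blow up $\Sigma'$ so that for all $i$ the rays of $|\Sigma'_{F_i}|$ lie in the interior of $\sigma_i$, and $\Sigma'$ is fibered along $z_i$ near $F_i$.

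We treat the $F_i$ in turn. In $\Sigma$ we use only blow ups in the link of $z_i$ and slides, and in $\Sigma'$ we use only centers in $|\Sigma'_{F_i}|$. The common chambers which we construct lie in the interior of $\sigma_i$, so they are not affected later. We may thus drop the index $i$. Let $p:N\rightarrow N/\ZZ z$ be the projection, and let $B$ be the image of the link of $z$, which is a complete fan.

The fan $\Sigma'_F$ is a disjoint union of fans $\Xi_j$ which are fibered along $z$. Let $G_j=F\cap|\Xi_j|$. Taking $j=1,2,\ldots$ in order, apply the theorem in rank $n-1$ to $B$, the base of $\Xi_j$ and $pG_j$. We realize the blow ups of $B$ in the link of $z$, and those of the base of $\Xi_j$ by Lemma \ref{LemmaPull}. After discarding the chambers of $\Xi_j$ which miss $G_j$, the base of $\Xi_j$ is a subfan of $B$. Whenever a cone of this subfan is later blown up in $B$, we apply Lemma \ref{LemmaPull} to $\Xi_j$ again. At the end, every chamber $C$ of $\Sigma'_F$ maps onto a chamber of $B$. Since $C$ lies in the interior of $\sigma$, it has the form
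\begin{equation}\label{eq3}
C=\langle u_1+l_1z,\ u_1+(l_1+1)z,\ u_2+l_2z,\ \ldots,\ u_{n-1}+l_{n-1}z\rangle,
\end{equation}
where $\langle u_1,\ldots,u_{n-1}\rangle$ is in the link of $z$ and the $l_k$ are positive integers.

It remains to find one sequence of slides in which all of these chambers occur as layers. Let $\sigma'\in\Sigma'_0$ be the chamber containing $\sigma$. The subdivision of $\sigma'$ by $\Sigma'$ is obtained by blow ups, and so is projective. That is, there is a convex function $f$ on $\sigma'$ whose maximal domains of linearity are the chambers of this subdivision. For a vertex $u$ of the link and an integer $l\ge0$, let
$$
t(u,l)=f(u+(l+1)z)-f(u+lz).
$$
This is nondecreasing in $l$. Fix $l_0$ larger than all of the integers $l_k$ which occur in (\ref{eq3}). Perform the slides of the vectors $u+lz$ with $l<l_0$ in order of increasing $t(u,l)$, breaking ties by increasing $l$.

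Let $C$ be as in (\ref{eq3}), and let $f_C$ be the linear form which agrees with $f$ on $C$. Then $t(u_1,l_1)=f_C(z)$. For $k\ge2$ the points $u_k+(l_k\pm1)z$ lie in $\sigma$ but not in $C$, so $f>f_C$ at these points. Hence
$$
t(u_k,l_k-1)<t(u_1,l_1)<t(u_k,l_k).
$$
Thus when $u_1+l_1z$ is slid, each $u_k$ with $k\ge 2$ has been slid exactly $l_k$ times, and $C$ is cut off as a layer.
\end{proof}

\section{Resolving systems}\label{SecMain}

In this section we prove Theorems \ref{TheoremMain} and \ref{TheoremSharp}. Let $e(n)=\max(0,n-3)$. For the induction, it is essential that the pairs in the following theorem need not be related to each other.

\begin{Theorem}\label{TheoremC} Suppose that $P_1,\ldots,P_m$ are pairs in a lattice $N$ of rank $n$. Then there exist admissible blow ups of the $P_i$ after which every $\nu\in Z(N)$ belongs to at most $e(n)$ of the sets $E(P_i)$.
\end{Theorem}

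\begin{proof} By Lemma \ref{LemmaLow}, we may assume that $n\ge 4$ and that the theorem holds in smaller rank. Since the sets $E(P_i)$ do not increase, we can treat the subsets of $e(n)+1$ pairs one after another. We may thus assume that $m=r+1$ with $r=n-3$, and must make the intersection of all the $E(P_i)$ empty.

Suppose that $L\subset N$ is a saturated sublattice of rank $d$, with $0<d<n$. We first show that there exist admissible blow ups of $P_1,\ldots,P_r$ after which
\begin{equation}\label{eq4}
Z_L\cap E(P_1)\cap\cdots\cap E(P_r)=\emptyset.
\end{equation}
Adapt these pairs to a basis of $L^{\perp}$. Then each cone meets $L_{\RR}$ in a face, and the cones of $P_i$ which lie in $L_{\RR}$ form a pair $P_i^L$ in $L$. An admissible blow up of $P_i^L$ is admissible for $P_i$. By induction, we may assume that every $\lambda\in Z(L)$ belongs to at most $e(d)$ of the sets $E(P_i^L)$.

Let $T_i$ be the set of common chambers of $P_i^L$. A cone of $P_i$ contains at most one member of $T_i$. Thus the blow ups of Lemma \ref{LemmaLift} for one $\tau\in T_i$ change neither $P_i^L$ nor the cones which contain another member of $T_i$. For each subset $I\subset\{1,\ldots,r\}$ and each choice of $\tau_i\in T_i$ for $i\in I$, apply the theorem in rank $n-d$ to the pairs $P_i/\tau_i$, using 1) of Lemma \ref{LemmaLift}. There are finitely many choices, and the sets $E(P_i/\tau_i)$ do not increase. Hence at the end, for every choice, each $\mu\in Z(N/L)$ belongs to at most $e(n-d)$ of the sets $E(P_i/\tau_i)$. Finally apply 2) of Lemma \ref{LemmaLift} to every $\tau\in T_i$, for all $i$.

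Suppose that $(\lambda,\mu)$ is in the intersection (\ref{eq4}). Let $\sigma_i\ne\sigma_i'$ be the chambers of the two fans of $P_i$ which contain it. By Lemma \ref{LemmaSplit}, the faces $\sigma_i\cap L_{\RR}$ and $\sigma_i'\cap L_{\RR}$ are the chambers of $P_i^L$ which contain $\lambda$, so they differ for at most $e(d)$ values of $i$. For the other values of $i$ they are equal to some $\tau_i\in T_i$. The images of $\sigma_i$ and $\sigma_i'$ in $N/L$ then differ by 2) of Lemma \ref{LemmaLift}, so $\mu\in E(P_i/\tau_i)$. This happens for at most $e(n-d)$ values of $i$. Thus
$$
n-3=r\le e(d)+e(n-d)\le n-4,
$$
a contradiction. We have established (\ref{eq4}).

Enumerate the saturated sublattices of $N$ other than $0$ and $N$ as $L_1,L_2,\ldots$, and perform this construction for each of them in turn. Let $E_k$ be the set $E(P_1)\cap\cdots\cap E(P_r)$ after $k$ steps. The $E_k$ form a decreasing sequence of compact sets. Their intersection $E_{\infty}$ meets no $Z_L$, so all of its members have generic leading rays.

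We have not yet changed $P_{r+1}=(\Sigma,\Sigma',\Phi)$. Enlarge $\Phi$ to contain all common cones. Let $F$ be the set of leading rays of the compact set $E_{\infty}\cap E(P_{r+1})$. It is a generic set, and it misses $|\Phi|$, since each of its rays is in the interior of a chamber which is not common. After adapting $P_{r+1}$ to sufficiently many forms, $\Sigma_F$ and $\Sigma'_F$ are disjoint from $\Phi$. Apply Theorem \ref{TheoremB} to these two subfans. No center is in $\Phi$, so these blow ups are admissible, and after them
$$
E_{\infty}\cap E(P_{r+1})=\emptyset.
$$
By compactness, $E_k\cap E(P_{r+1})=\emptyset$ for some $k$. We stop the construction of $P_1,\ldots,P_r$ after $k$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMain}] Suppose first that $X$ and $Y$ are complete toric varieties. Apply Theorem \ref{TheoremC} to $m$ copies of the pair formed by their fans, to obtain $m$ partial factorizations. A valuation $v$ of the function field restricts to a homomorphism from the group of characters $M$ to its value group. Choose $\nu\in Z(N)$ for which every character of positive value is positive. If a chamber $\sigma$ contains $\nu$, then $v$ is nonnegative on $\sigma^{\vee}\cap M$, so $v$ has a center on the affine toric variety of $\sigma$. If $\sigma$ is common to the two fans of $P_i$, then this variety is open in both $X_i$ and $Y_i$, and $v$ is factored. This is the case for all but at most $n-3$ values of $i$.

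Now suppose that $\phi$ is the morphism given by a subdivision $\Gamma'$ of the cone complex $\Gamma$ of $X$. Begin with $m$ copies of $(\Gamma,\Gamma')$, and treat the maximal cones $\gamma$ of $\Gamma$ in turn. Restrict the current subdivisions to $\gamma$, take all common cones for $\Phi$, and apply Theorem \ref{TheoremC} in the lattice of $\gamma$, which has rank at most $n$. Perform these blow ups in the whole complexes. They are blow ups of closures of strata (Chapter II of \cite{KKMS}). By admissibility, a common cone anywhere in the two complexes is subdivided in the same way in both. Thus at the end the conclusion of Theorem \ref{TheoremC} holds for every $\gamma$.

Suppose that $v$ has a center on $X$, and let $\gamma$ be a maximal cone which contains the cone of the stratum of this center. The dual lattice of $\gamma$ is generated by components of the boundary divisor, and $v$ assigns to them nonnegative values, those of their local equations. Order this lattice first by the value of $v$, and then by the value at a generic interior point of $\gamma$. The resulting order is contained in $\gamma$, and we conclude as before.
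\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremSharp}] Let $a=\rho(n_1)$ and $b=\rho(n_2)$. The preceding proof shows that toric partial factorizations form a resolving system if and only if their sets $E$ have empty intersection. Thus there exist complete fans $\Sigma_1,\Sigma_1'$ in a lattice $N_1$ of rank $n_1$ such that any $a$ partial factorizations fail to factor some $\lambda\in Z(N_1)$. Likewise there exist $\Sigma_2,\Sigma_2'$ in a lattice $N_2$ of rank $n_2$ such that any $b$ partial factorizations fail to factor some $\mu\in Z(N_2)$.

Let $N=N_1\oplus N_2$ and $L=N_1$. Suppose that $\Theta_i$ and $\Theta_i'$, for $1\le i\le a+b$, are obtained by blowing up $\Sigma_1\times\Sigma_2$ and $\Sigma_1'\times\Sigma_2'$. Their restrictions to $L$ are obtained by blowing up $\Sigma_1$ and $\Sigma_1'$. Choose $\lambda\in Z(L)$ which is factored by none of the first $a$ restrictions. Let $\tau_i$ and $\tau_i'$ be the chambers of the restrictions of $\Theta_i$ and $\Theta_i'$ which contain $\lambda$. Then $\tau_i\ne\tau_i'$ for $i\le a$.

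We claim that $\Theta_i/\tau_i$ is obtained by blowing up $\Sigma_2$. To see this, follow the chamber $\tau$ of $L$ which contains $\lambda$ through the sequence of blow ups. At the start, the quotient by $\tau$ is $\Sigma_2$. If a center is a face of $\tau$, then $\tau$ is replaced by a smaller cone with the same quotient fan. If a center is not a face of $\tau$ but lies in a cone containing $\tau$, then the quotient fan is blown up along the image of the center. Any other center does not change the quotient. This proves the claim, and the same argument applies to $\Theta_i'/\tau_i'$.

We can thus choose $\mu\in Z(N/L)$ which lies in different chambers of $\Theta_i/\tau_i$ and $\Theta_i'/\tau_i'$ for all $i>a$. Let $\nu=(\lambda,\mu)\in Z_L$. The chamber of $\Theta_i$ containing $\nu$ is the one which has $\tau_i$ as a face and whose image in $N/L$ contains $\mu$, and similarly for $\Theta_i'$. These two chambers have different faces in $L$ if $i\le a$, and different images in $N/L$ if $i>a$. Thus $\nu$ is factored by none of the $a+b$ partial factorizations, and $\rho(n_1+n_2)\ge a+b$.

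Oda's conjecture for complete toric varieties of dimension $d$ is the statement that $\rho(d)=0$. If it fails, then $\rho(n)\ge\lfloor n/d\rfloor$ by the inequality just proven, and $\rho(n)/n$ does not tend to zero. The upper bound is Theorem \ref{TheoremMain}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, Torification and factorization of birational maps, J. Amer. Math. Soc. 15 (2002), 531--572.

\bibitem{AP} K. Adiprasito and I. Pak, All triangulations have a common stellar subdivision, arXiv:2404.05930.

\bibitem{Ch} C. Christensen, Strong domination/weak factorization of three dimensional regular local rings, J. Indian Math. Soc. 45 (1981).

\bibitem{CLS} D. Cox, J. Little and H. Schenck, Toric varieties, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{Ast} S. D. Cutkosky, Local monomialization and factorization of morphisms, Ast\'erisque 260 (1999).

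\bibitem{CA} S. D. Cutkosky, Local monomialization of analytic maps, Adv. Math. 307 (2017).

\bibitem{CR} S. D. Cutkosky, Rectilinearization of sub analytic sets as a consequence of local monomialization, arXiv preprint, 2016.

\bibitem{CS} S. D. Cutkosky and H. Srinivasan, Factorizations of birational extensions of local rings, Illinois J. Math. 51 (2007).

\bibitem{DK} S. Da Silva and K. Karu, On Oda's strong factorization conjecture, Tohoku Math. J. 63 (2011), arXiv:0911.4693.

\bibitem{DP} C. De Concini and C. Procesi, Complete symmetric varieties II, in Algebraic groups and related topics, Adv. Stud. Pure Math. 6, 1985.

\bibitem{H} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, Ann. of Math. 79 (1964), 109--326.

\bibitem{K} K. Karu, Local strong factorization of toric birational maps, J. Algebraic Geom. 14 (2005), 165--175.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, Toroidal embeddings I, Lecture Notes in Math. 339, Springer, 1973.

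\bibitem{M} R. Morelli, The birational geometry of toric varieties, J. Algebraic Geom. 5 (1996), 751--782.

\bibitem{O} T. Oda, Torus embeddings and applications, Tata Institute of Fundamental Research, 1978.

\bibitem{Os} P. Ostrand, Dimension of metric spaces and Hilbert's problem 13, Bull. Amer. Math. Soc. 71 (1965), 619--622.

\bibitem{R} L. Robbiano, Term orderings on the polynomial ring, in EUROCAL '85, Lecture Notes in Comput. Sci. 204, Springer, 1985.

\bibitem{TZ} Y. Tschinkel and Z. Zhang, Oda's conjecture in dimension 3, arXiv:2612.15257.

\bibitem{W1} J. W{\l}odarczyk, Decomposition of birational toric maps in blow-ups and blow-downs, Trans. Amer. Math. Soc. 349 (1997), 373--411.

\bibitem{W2} J. W{\l}odarczyk, Toroidal varieties and the weak factorization theorem, Invent. Math. 154 (2003), 223--331.

\bibitem{Z} O. Zariski, The compactness of the Riemann manifold of an abstract field of algebraic functions, Bull. Amer. Math. Soc. 50 (1944), 683--691.

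\end{thebibliography}

\end{document}
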